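\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\wt}{{\rm wt}\,}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CY}{{\cal Y}}
\newcommand{\CK}{{\cal K}}
\newcommand{\CD}{{\cal D}}
\newcommand{\nil}{L^{\rm nil}}
\newcommand{\st}[2]{\par\medskip\noindent{\bf #1}\quad{\it #2}\par\medskip}
\newcommand{\pr}{\par\noindent[{\bf Proof}]\quad}
\newcommand{\prend}{\hfill\rule[-2pt]{3pt}{6pt}\par\medskip}

\begin{document}
\title{Fusion Products with a $C_1$-cofinite Module:\\ Infinite Weight Multiplicities and Exact Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U$ be a $C_1$-cofinite $\N$-gradable module of a vertex operator algebra $V$. We prove that the fusion product $U\boxtimes W$ exists for every $\N$-gradable module $W$ of finite length, even if its weight spaces are infinite dimensional. This requires a growth condition, which is automatic when $V$ is strongly finitely generated. If $U$ and $W$ are $C_m$-cofinite, we determine $(U\boxtimes W)/C_k(U\boxtimes W)$ for $k\le 2m-1$. We also show that Nahm's upper bound is an equality for modules which are free over $V$.
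\end{abstract}

\section{Introduction}
Two modules of a vertex operator algebra (VOA) need not have a tensor product, or fusion product. The basic existence theorem is due to Miyamoto \cite{M}: two $C_m$-cofinite $\N$-gradable modules have a fusion product, and it is again $C_m$-cofinite. In this paper we weaken the hypothesis of this theorem and make its conclusion exact.

Let $V=\oplus_nV_n$ be a VOA. A module always means a weak module. For homogeneous $v$, the mode $v_n$ has degree $\delta(v_n)=\wt v-n-1$. A module is $\N$-gradable if it has a grading $W=\oplus_{j\in\N}W_{(j)}$ which each $v_n$ shifts by $\delta(v_n)$. We put
$$C_m(W)={\rm Span}\{v_nw\mid n\le -m,\ \delta(v_n)>0\},\qquad d_m(W)=\dim W/C_m(W),$$
and call $W$ $C_m$-cofinite if $d_m(W)<\infty$. Since $(L(-1)v)_n=-nv_{n-1}$, this is the notion used in \cite{M}. A fusion product is a module $U\boxtimes W$ with a (logarithmic) intertwining operator through which every intertwining operator from $U$ and $W$, into any module, factors uniquely.

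The inequality $d_1(U\boxtimes W)\le d_1(U)d_1(W)$ was found by Nahm \cite{N} and proved in \cite{MS,H1}. Its analogue for $d_m$ is in \cite{H2}. Huang \cite{H1} showed that the $C_1$-cofinite modules form a vertex tensor category, and McRae and Negron \cite{MN} extended this to unions of such modules. These results rest on the finite dimension of a quotient of $U\otimes W$. So does the estimate of Gaberdiel and Kausch \cite{GK} for a second factor with finite dimensional lowest weight space. They do not reach irreducible modules with infinite dimensional weight spaces, such as relaxed highest weight modules. Moreover, the inequalities can be strict; the missing vectors are the ``spurious states'' of \cite{N,GK}.

We replace finite dimension by finite length over Zhu's algebra $A(V)$.

\st{Definition 1}{For a module $W$, put $W_+={\rm Span}\{v_nw\mid\delta(v_n)>0\}$ and $Q(W)=W/W_+$. An $A(V)$-module $M$ is called amenable if, for all $a_1,\dots,a_n\in A(V)$ and $\varepsilon>0$, there is a finite dimensional subspace $M_0$ with $\dim(a_1M_0+\dots+a_nM_0)<(1+\varepsilon)\dim M_0$.}

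The zero modes $o(a)=a_{\wt a-1}$ make $Q(W)$ an $A(V)$-module, and the central element $[\omega]$ acts as $L(0)$. Nonzero finite dimensional modules are amenable. If $V$ is strongly finitely generated, then all nonzero $A(V)$-modules are amenable (Lemma 4).

\st{Key Theorem}{Let $B$ be an $A(V)$-bimodule which is generated by $r$ elements as a left module and by $s$ elements as a right module. Let $M$ be an amenable simple $A(V)$-module. Then there is a nonzero polynomial $p$ of degree at most $rs$ such that $p([\omega])$ annihilates $B\otimes_{A(V)}M$.}

For affine VOAs, the model is Kostant's theorem \cite{K} on the tensor product of a finite and an infinite dimensional representation; see Yakimov \cite{Y} for the Kazhdan--Lusztig product in that setting. Our proof needs no information on the center of $A(V)$. It is a dimension count of the kind which gives the Ore condition for amenable domains \cite{E}. From it we obtain the following.

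\st{Main Theorem}{Let $V$ be a VOA and $U$ a $C_1$-cofinite $\N$-gradable module. Let $W$ be an $\N$-gradable module such that $Q(W)$ has finite length $\ell$ and amenable composition factors. Then $U\boxtimes W$ exists and is a finitely generated $\N$-gradable module. Its weights lie in $\Lambda+\N$ for a set $\Lambda$ of at most $\ell\,d_1(U)^2$ numbers, and the Jordan blocks of $L(0)$ have size at most $\ell\,d_1(U)^2$. All iterated products $U_n\boxtimes(\cdots\boxtimes(U_1\boxtimes W))$ with $C_1$-cofinite $\N$-gradable $U_i$ also exist.}

If $W$ is $C_m$-cofinite, then $\dim Q(W)<\infty$, so this contains the existence statement of \cite{M}. The new case is $\dim Q(W)=\infty$.

\st{Corollary 2}{Let $V$ be strongly finitely generated and $U$ a $C_1$-cofinite $\N$-gradable module. Then $U\boxtimes W$ exists for every $\N$-gradable module $W$ of finite length.}

In \S6 we show that the corollary fails if $U$ is not $C_1$-cofinite, if $W$ is only finitely generated, or if $W$ is irreducible but not $\N$-gradable.

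We turn to the size of the product. For homogeneous $v\in V$ and $f\in\C[x,x^{-1},(x-1)^{-1}]$, define an operator on $U\otimes W$ by
$$\rho(v,f)(u\otimes w)={\rm Res}_{x=1}f(x)Y(v,x-1)u\otimes w+u\otimes{\rm Res}_{x=0}f(x)Y(v,x)w .$$
Let $\deg f$ be the degree of the numerator minus that of the denominator, and put $\delta(v,f)=\wt v-\deg f-1$. Let $R_k$ be the sum of the images of the $\rho(v,f)$ with $\deg f\le-k$ and $\delta(v,f)>0$.

Suppose that $V$ is of CFT type, that is, $V=\C{\bf 1}\oplus V_{>0}$. Let $E$ be a graded complement of $C_1(U)$ in $U$. The map $V\otimes E\to U$, $a\otimes e\mapsto a_{-1}e$, is surjective (Lemma 10). We call $U$ {\it free} if this map is bijective.

\st{Theorem 3}{Let $V$ be a VOA and let $U,W$ be $C_m$-cofinite $\N$-gradable modules.\\
{\rm(1)} For $1\le k\le 2m-1$ we have
$$(U\boxtimes W)/C_k(U\boxtimes W)\cong(U\otimes W)/R_k,$$
and this space has dimension at most $d_m(U)d_m(W)$.\\
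{\rm(2)} If $V$ is of CFT type and $U,W$ are free, then $d_1(U\boxtimes W)=d_1(U)d_1(W)$.}

The inequality in (1) was known for $k=m$. The isomorphism gives the optimal value of the bound in the Key Theorem of \cite{M}. It also identifies Nahm's quotient with the corresponding quotient of the fusion product; see \cite{KR} for the relation between the two approaches. Part (2) says that free modules have no spurious states. For Weyl modules of affine Lie algebras this goes back to \cite{KL}, and some Virasoro cases are in \cite{MS}.

\section{Proof of Key Theorem}
Write $A=A(V)$, $c=[\omega]$ and $N=B\otimes_AM$. We may assume that $K=rs$ is positive. Let $b_1,\dots,b_r$ generate $B$ on the left and $b'_1,\dots,b'_s$ on the right. Let ${\cal P}$ be the space of polynomials in $t$ of degree at most $K$, and define
$$\Psi:{\cal P}\otimes M\to N^{r},\qquad t^k\otimes m\mapsto(c^kb_i\otimes m)_{1\le i\le r}.$$
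Write $c^kb_i=\sum_jb'_ja_{ijk}$ for $0\le k\le K$. By amenability there is a finite dimensional $M_0\subseteq M$ such that $M_1=\sum_{i,j,k}a_{ijk}M_0$ satisfies $\dim M_1<(1+1/K)\dim M_0$. The map $\Psi$ sends ${\cal P}\otimes M_0$ into $(\sum_jb'_j\otimes M_1)^r$. The dimension of the latter space is at most
$$K\dim M_1<(K+1)\dim M_0=\dim({\cal P}\otimes M_0).$$
Hence ${\rm Ker}\,\Psi\ne0$.

Since $c$ is central and the $b_i$ generate $B$ on the left,
$${\rm Ker}\,\Psi=\Big\{\sum_kt^k\otimes m_k\ \Big|\ \sum_kc^kb\otimes m_k=0\mbox{ for all }b\in B\Big\}.$$
As $b\otimes am=ba\otimes m$, this is an $A$-submodule of ${\cal P}\otimes M$. The algebra $A$ has countable dimension, so ${\rm End}_A(M)=\C$ by Dixmier's lemma. Therefore every nonzero submodule of ${\cal P}\otimes M$ contains $p\otimes M$ for some nonzero $p\in{\cal P}$. For this $p$ we have $p(c)N=0$. \prend

We will apply the Key Theorem to the bimodule $A(U)$ of Frenkel and Zhu \cite{FZ}. Put
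$$a\circ u=\sum_{j\ge0}\binom{\wt a}{j}a_{j-2}u,\qquad a*u=\sum_{j\ge0}\binom{\wt a}{j}a_{j-1}u,$$
$$u*a=\sum_{j\ge0}\binom{\wt a-1}{j}a_{j-1}u .$$
Then $A(U)$ is the quotient of $U$ by the span of all $a\circ u$. The two products $*$ give the left and right actions of $A(V)$.

\st{Lemma 4}{{\rm(1)} If $U$ is $C_1$-cofinite and $\N$-gradable, then $A(U)$ is generated by $d_1(U)$ elements on either side.\\
{\rm(2)} If $V$ is strongly finitely generated, every nonzero $A(V)$-module is amenable.}

\pr (1) Both $a*u$ and $u*a$ equal $a_{-1}u$ plus terms of smaller degree. By induction on the degree, a graded complement of $C_1(U)$ generates $A(U)$ on either side.

(2) Let $A_{\le p}$ be the image of $\oplus_{n\le p}V_n$ in $A$. Then $A_{\le p}A_{\le q}\subseteq A_{\le p+q}$. Since $a\circ b$ is $a_{-2}b$ plus terms of smaller weight, $A_{\le p}/A_{\le p-1}$ is a quotient of the weight $p$ part of the finitely generated commutative algebra $V/V_{-2}V$. So $\dim A_{\le p}$ grows polynomially. Take $m\ne0$ and $a_1,\dots,a_n\in A_{\le q}$ with $q\ge1$. If no $M_0=A_{\le p}m$ satisfied the inequality of Definition 1, then $\dim A_{\le jq}m\ge(1+\varepsilon)^j$ for all $j$, which is impossible. \prend

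The same proof works whenever $\dim V_n$ grows subexponentially.

\section{On fusion products}
We use intertwining operators in the sense of \cite{HLZ}. Thus
$$\CY(u,z)w=\sum_{r\in\C}\sum_{k\in\N}y_{r,k}(u\otimes w)z^r\log^kz$$
takes its coefficients in a module $T$ and satisfies the Jacobi identity and the $L(-1)$-derivative property. For fixed $u,w,r$, we require that $y_{r,k}(u\otimes w)=0$ for large $k$, and that $y_{r-l,k}(u\otimes w)=0$ for all $k$ when $l\in\N$ is large. The coefficients span a submodule of $T$. If this submodule is $T$, we call $\CY$ surjective.

We write $T_{[\lambda]}$ for a generalized eigenspace of $L(0)$ and $\nil$ for the nilpotent part of $L(0)$. For a space graded by weights, a bar denotes the direct product of its weight spaces.

\st{Lemma 5}{Let $T$ be $\N$-gradable. Suppose that $b(L(0))Q(T)=0$ for a nonzero polynomial $b$ with set of roots $\Lambda$. Then $T=\oplus_{\lambda\in\Lambda+\N}T_{[\lambda]}$ and $(\nil)^{\deg b}=0$.}

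\pr The space $b(L(0))T_{(n)}$ is spanned by vectors in the images of the $T_{(n-i)}$, $i\ge1$, under modes of degree $i$. By induction on $n$, the operator $\prod_{j=0}^nb(L(0)-j)$ annihilates $T_{(n)}$. The roots of this polynomial lie in $\Lambda+\N$ and have multiplicity at most $\deg b$. \prend

In the rest of this section $U$ and $W$ satisfy the hypothesis of Lemma 5. We put $Z=U\otimes W$, and $\CY$ is a surjective intertwining operator into a module $T$. For $u$ and $w$ of definite weights, the $L(0)$-commutator formula gives
$$\begin{array}{l}(L(0)-\wt u-\wt w-r)\,y_{r,k}(u\otimes w)\\ \qquad=y_{r,k}(\nil u\otimes w+u\otimes\nil w)+(k+1)y_{r,k+1}(u\otimes w).\end{array}\eqno{(3.1)}$$
Hence $y_{r,k}(u\otimes w)$ has generalized weight $\wt u+\wt w+r$, and $T=\oplus_\lambda T_{[\lambda]}$. We can therefore define $I=\sum_ry_{r,0}:Z\to\overline T$. At $z=1$, the Jacobi identity reads
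$$I(\rho(v,f)\zeta)=\sum_{n\le\deg f}f_n\,v_nI(\zeta)\qquad(\zeta\in Z),\eqno{(3.2)}$$
where $\sum_nf_nx^n$ is the expansion of $f$ at $\infty$. The sum is finite in each weight, and all its modes have degree at least $\delta(v,f)$. In particular, $L=\rho(\omega,x)$ satisfies $I\circ L=L(0)\circ I$.

\st{Lemma 6}{The weight components of the vectors $I(\zeta)$ span $T$. Let $T^0\subseteq T$ be an $L(0)$-stable subspace. If the image of $Z$ in $\overline{T/T^0}$ is annihilated by a nonzero polynomial in $L(0)$, then this image is $T/T^0$.}

\pr The span of the components is $L(0)$-stable and contains the image of each $y_{r,0}$. By (3.1) and induction on $k$, it contains the image of each $y_{r,k}$. For the second assertion, an element of the image has only finitely many components, and each is obtained from it by a polynomial in $L(0)$. The image is $L(0)$-stable, so it contains these components. They span $T/T^0$. \prend

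The next construction is Miyamoto's \cite[\S3]{M}.

\st{Proposition 7}{Suppose that there is a nonzero polynomial $b$ such that, for every surjective $(T,\CY)$, the module $T$ is $\N$-gradable and $b(L(0))Q(T)=0$. Then $U\boxtimes W$ exists. Its intertwining operator is surjective and involves only finitely many powers of $\log z$.}

\pr The dimensions of the modules $T$ are bounded by a fixed cardinal, so the surjective pairs have a set of representatives $(T_i,\CY_i)$. By Lemma 5, all $T_i$ have weights in $\Lambda+\N$ and satisfy $(\nil)^{\deg b}=0$. Hence $\oplus_\lambda\prod_i(T_i)_{[\lambda]}$, with the componentwise action, is an $\N$-gradable module.

By (3.1), the powers of $\log z$ in $\CY_i$ are bounded independently of $i$. Together with the bound on the weights, this shows that $(\CY_i)_i$ is an intertwining operator into this module. Let $U\boxtimes W$ be the span of its coefficients. Any intertwining operator is surjective onto a submodule of its target, so it factors through one of the projections $U\boxtimes W\to T_i$. The factorization is unique because the coefficients span $U\boxtimes W$. \prend

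\section{Proof of Main Theorem}
Let $\CK$ be the class of $A(V)$-modules having a finite filtration whose factors are quotients of modules $B\otimes_{A(V)}M$ as in the Key Theorem. This class contains the amenable simple modules and is closed under quotients and extensions. Every member is finitely generated and is annihilated by a nonzero polynomial in $[\omega]$.

A tensor product of two bimodules which are finitely generated on both sides has the same property. So by Lemma 4, $\CK$ is stable under $A(U)\otimes_{A(V)}-$. We will prove that
$$Q(W)\in\CK\quad\Longrightarrow\quad U\boxtimes W\mbox{ exists and }Q(U\boxtimes W)\in\CK\eqno{(4.1)}$$
for every $\N$-gradable $W$. This also gives the assertion on iterated products. Lemma 5 applies to $U$ and to such $W$, so we may use \S3. We first treat modules generated in their lowest degree.

\st{Lemma 8}{Suppose that $W=M\oplus W_+$, where $M\in\CK$ is the part of lowest degree. Let $\CY$ be surjective into $T$. Then the weights of $T$ are bounded below in each coset of $\Z$, and $Q(T)$ is a quotient of $A(U)\otimes_{A(V)}M$.}

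\pr By the definition of $\rho$,
$$u\otimes v_nw=\rho(v,x^n)(u\otimes w)-\sum_{i\ge0}\binom ni v_iu\otimes w.\eqno{(4.2)}$$
Modes of negative degree annihilate $M$. So for $m\in M$ and $\Delta=\wt a$,
$$\begin{array}{rcl}
\rho(a,x^{\Delta}(x-1)^{-2})(u\otimes m)&=&(a\circ u)\otimes m,\\
\rho(a,x^{\Delta}(x-1)^{-1})(u\otimes m)&=&(a*u)\otimes m,\\
\rho(a,x^{\Delta-1}(x-1)^{-1})(u\otimes m)&=&(u*a)\otimes m-u\otimes o(a)m.
\end{array}\eqno{(4.3)}$$
These three operators have $\delta=1,0,1$, respectively.

Let $E$ be a graded complement of $C_1(U)$, and let $M^0$ be a finite dimensional subspace generating $M$. For $\mu\in\C$, let $Z_\mu$ be the space of those $\zeta$ for which $I(\zeta)$ has no component of weight in $\mu-\N$. By (3.2), $Z_\mu$ is stable under every $\rho(v,f)$ with $\delta(v,f)\ge0$.

In a given coset of $\Z$, choose $\mu$ so low that $E\otimes M^0\subseteq Z_\mu$. The second line of (4.3) and induction on the degree give $U\otimes M^0\subseteq Z_\mu$. By (4.2), if $U\otimes w\subseteq Z_\mu$ and $\delta(v_n)\ge0$, then $U\otimes v_nw\subseteq Z_\mu$. The modes of nonnegative degree generate $W$ from $M^0$, so $Z_\mu=Z$. The first assertion now follows from Lemma 6.

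Let $\kappa:Z\to\overline{Q(T)}$ be induced by $I$. It vanishes on the image of $\rho(v,f)$ whenever $\delta(v,f)>0$. By (4.2) and induction on the degree of $w$, we get $\kappa(Z)=\kappa(U\otimes M)$. By (3.2) and (4.3), the restriction of $\kappa$ to $U\otimes M$ induces an $A(V)$-homomorphism
$$A(U)\otimes_{A(V)}M\to\overline{Q(T)}.$$
This is the computation of \cite{FZ}. The source belongs to $\CK$, so a nonzero polynomial in $[\omega]$ annihilates it. By Lemma 6, the image is $Q(T)$. \prend

Now let $W$ be any $\N$-gradable module with $Q(W)\in\CK$. The degree $j$ part $M_j$ of $Q(W)$ is a direct summand, so it lies in $\CK$. It is zero for large $j$.

Let $W^j$ be the submodule generated by the vectors of degree at most $j$. The submodule generated by a set is spanned by single modes applied to that set \cite[Proposition 4.5.6]{LL}. Hence $W^j/W^{j-1}$ satisfies the hypothesis of Lemma 8 with $M=M_j$, and $W^j=W$ for large $j$.

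Let $\CY$ be surjective into $T$, and let $T^j$ be spanned by the coefficients of $\CY(u,z)w$ with $w\in W^j$. Then $\CY$ induces a surjective intertwining operator from $U$ and $W^j/W^{j-1}$ into $T^j/T^{j-1}$. By Lemma 8, the weights of $T$ are bounded below in each coset of $\Z$, so $T$ is $\N$-gradable. Since $Q$ is right exact, $Q(T)$ has a finite filtration whose factors are quotients of the modules $A(U)\otimes_{A(V)}M_j$.

Let $b$ be the product of the minimal polynomials of $[\omega]$ on these modules. Then $b(L(0))Q(T)=0$, and $b$ does not depend on $T$. By Proposition 7, $U\boxtimes W$ exists. Taking $T=U\boxtimes W$, we obtain (4.1). Lifts of homogeneous generators of $Q(U\boxtimes W)$ generate $U\boxtimes W$, by induction on the degree.

Finally, suppose that $Q(W)$ has length $\ell$ and amenable composition factors. By the Key Theorem and Lemma 4, each factor contributes at most $d_1(U)^2$ to $\deg b$. Thus $\deg b\le\ell\,d_1(U)^2$, and Lemma 5 gives the remaining assertions. \prend

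To deduce Corollary 2, take a composition series of $W$ as a graded module. Each factor is generated by its part of lowest degree, which is a simple $A(V)$-module. Since $Q$ is right exact, $Q(W)$ has finite length. Its composition factors are amenable by Lemma 4.

\section{Proof of Theorem 3}
The modules $U$ and $W$ are $C_1$-cofinite, so they have finite dimensional weight spaces \cite[\S4]{M}. The product $T=U\boxtimes W$ exists by the Main Theorem. Write $\rho=\rho_1+\rho_0$, where $\rho_1$ acts on $U$ and $\rho_0$ on $W$. The commutator formula and the $L(-1)$-derivative property give
$$[\rho(a,f),\rho(b,g)]=\sum_{j\ge0}\rho\Big(a_jb,\frac{f^{(j)}g}{j!}\Big),\qquad\rho(L(-1)a,f)=-\rho(a,f').\eqno{(5.1)}$$
In particular $[L,\rho(v,f)]=\rho(v,(\wt v-1)f-xf')$, so $R_k$ is $L$-stable.

The upper bound comes from Nahm's reduction \cite{N}, applied with functions of lower degree.

\st{Lemma 9}{Let $E\subseteq U$ and $F\subseteq W$ be graded complements of $C_m(U)$ and $C_m(W)$. Then $Z$ is generated from $E\otimes F$ by the operators $\rho(v,f)$ with $\deg f\le1-2m$ and $\delta(v,f)>0$.}

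\pr The space $C_m(U)$ is spanned by the vectors $u=v_{-m}u'$ with $\delta(v_{-m})>0$. For $f=(x-1)^{-m}x^{1-m}$, the difference $\rho(v,f)(u'\otimes w)-u\otimes w$ involves only modes $v_n$ with $n>-m$. So both this difference and $u'\otimes w$ have smaller total degree than $u\otimes w$. For $w=v_{-m}w'$ we use $f=x^{-m}(1-x)^{1-m}$ in the same way. The lemma follows by induction on the total degree. \prend

Let $k\le2m-1$. By Lemma 9, $\dim Z/R_k\le d_m(U)d_m(W)$. By (3.2) and Lemma 6, $I$ induces a surjection
$$Z/R_k\to T/C_k(T).\eqno{(5.2)}$$

To prove that it is injective, we use two results of \cite{HLZ}. For $\sigma\in Z^*$, write $\sigma v_n=\sigma\circ\rho(v,x^n)$. Call $\sigma$ {\it compatible} if, for all $v$ and $f$, we have $\sigma v_n=0$ for $n\ll0$ and $\sigma\circ\rho(v,f)=\sum_nf_n\,\sigma v_n$, with $f_n$ as in (3.2).
\begin{itemize}
\item[(a)] The compatible functionals are stable under $\sigma\mapsto\sigma v_n$. They form a module under the usual formula for the contragredient action, and $L(0)$ acts by $\sigma\mapsto\sigma\circ L$ \cite[Theorem 5.48]{HLZ}.
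\item[(b)] Let $T_0$ be a generalized module with finite dimensional weight spaces and weights bounded below. Every linear map $Z\to\overline{T_0}$ satisfying (3.2) is the map $I$ of an intertwining operator \cite[Proposition 4.8]{HLZ}.
\end{itemize}

Every element of the finite dimensional space $R_k^\perp\subseteq Z^*$ is compatible, since it vanishes on the image of $\rho(v,f)$ for $\deg f\ll0$. Let $S$ be the module generated by $R_k^\perp$, and let $\Sigma$ be the set of eigenvalues of $L(0)$ on $R_k^\perp$. Then $S$ is spanned by the functionals $\theta v_n$, where $\theta\in R_k^\perp$ has a definite weight $\lambda\in\Sigma$. The weight of $\theta v_n$ is $\lambda-\delta(v_n)$.

We claim that $\theta v_n=0$ if $\lambda-\delta(v_n)\notin\Sigma+\N$. In this case $\delta(v_n)>0$, so the claim holds for $n\le-k$. We proceed by induction on $n$. If $l\le-k$ and $\delta(a_l)>0$, then $\theta a_l=0$, and hence
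$$\theta v_na_l=\sum_{j\ge0}\binom nj\theta(v_ja)_{n+l-j}.$$
Each mode on the right has index smaller than $n$ and degree larger than $\delta(v_n)$. By induction the sum is zero. Since $\theta v_n$ is compatible, it follows that $\theta v_n\in R_k^\perp$. Its weight is not in $\Sigma$, so it is zero. This proves the claim, and the weights of $S$ lie in $\Sigma+\N$.

By Lemma 9 and compatibility, $\sigma\in S_{[\lambda]}$ is determined by the restrictions to $E\otimes F$ of the functionals $\sigma a^1_{l_1}\cdots a^j_{l_j}$ with $l_i\le-k$ and $\delta(a^i_{l_i})>0$. These vanish once the total degree exceeds a bound depending on $\lambda$. The modes of negative index and given degree span a finite dimensional space. Hence $\dim S_{[\lambda]}<\infty$.

Let $S'$ be the contragredient of $S$. The evaluation map $Z\to\overline{S'}$ satisfies (3.2). By (b) and the universal property, it equals $\phi\circ I$ for a homomorphism $\phi:T\to S'$. For $\theta\in R_k^\perp$, the functional $\theta\circ\phi$ vanishes on $C_k(T)$ and satisfies $\theta\circ\phi\circ I=\theta$. Thus every functional on $Z/R_k$ factors through (5.2). This proves (1).

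\medskip
For (2), let $V$ be of CFT type. Let $E$ and $F$ be graded complements of $C_1(U)$ and $C_1(W)$. We use Li's increasing filtration \cite{L}. Let $G_qU$ be spanned by the monomials
$$v^1_{n_1}\cdots v^r_{n_r}e\qquad\Big(v^i\in V_{>0},\ n_i<0,\ e\in E,\ \sum_i\wt v^i+\deg e\le q\Big).$$
Define $G_qW$ in the same way, and define $G_qV$ using the complement $\C{\bf 1}$. Induction on $q$ gives $U_{(q)}\subseteq G_qU$. Also $L(-1)G_qV\subseteq G_qV$.

\st{Lemma 10}{Let $a\in G_pV$. Then $a_nG_qU\subseteq G_{p+q}U$ for all $n$, and $a_nG_qU\subseteq G_{p+q-1}U$ for $n\ge0$. Moreover, $U$ is spanned by the vectors $a_{-1}e$ with $a\in V$ and $e\in E$.}

\pr First let $a\in V_p$. The case $n<0$ is clear. For $n\ge0$, commute $a_n$ to the right through a monomial and use induction on its length. The commutator with $v^i_{n_i}$ consists of modes of vectors of weight less than $p+\wt v^i$, and $a_ne$ has degree less than $p+\deg e$. This proves both inclusions for $a\in V_p$.

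For a monomial $a=v_{-l}a'$, use induction on its length and the formula
$$(v_{-l}a')_n=\sum_{j\ge0}\binom{-l}{j}(-1)^j\big(v_{-l-j}a'_{n+j}-(-1)^la'_{n-l-j}v_j\big).$$
For $n\ge0$, every term contains a mode of nonnegative index, which gives the second inclusion. For $n=-1$, the same is true of every term except $v_{-l}a'_{-1}$. So each monomial in $G_qU$ is congruent to some $a_{-1}e$ modulo $G_{q-1}U$, and the last assertion follows by induction on $q$. \prend

For $a\in V_{>0}$ and $c\in\{0,1\}$, put $X_c(a)=\rho(a,(x-c)^{-1})$. Up to modes of nonnegative index, $X_1(a)$ is $a_{-1}\otimes1$ and $X_0(a)$ is $1\otimes a_{-1}$. The next lemma does not assume freeness.

\st{Lemma 11}{$R_1$ equals the span $R'$ of the vectors $X_1(a)(e\otimes w)$ and $X_0(a)(e\otimes e')$, where $a\in V_{>0}$, $e\in E$, $e'\in F$ and $w\in W$.}

\pr We start from the identity
$$\begin{array}{rl}\rho(a_{-1}b,g)=\displaystyle\sum_{c=0,1}\sum_{j\ge0}\Big\{&\rho(a,(x-c)^{-1-j})\,\rho_c(b,(x-c)^jg)\\ &+\,\rho(b,(x-c)^{-1-j}g)\,\rho_c(a,(x-c)^j)\Big\}.\end{array}\eqno{(5.3)}$$
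The terms in which both operators act on the same tensor factor give the usual formula for the modes of $a_{-1}b$. Consider the terms in which $a$ acts at $c'$ and $b$ acts at $c\ne c'$. They come from the expansions of $g(y)/(x-y)$ and $g(y)/(y-x)$ at $(x,y)=(c',c)$, so they cancel. This proves (5.3).

Put $G_nZ=\sum_iG_iU\otimes G_{n-i}W$. Let $R^n$ be spanned by the vectors $X_c(a)\zeta$ with $a\in G_pV\cap V_{>0}$ and $\zeta\in G_{n-p}Z$. By partial fractions and (5.1), $R^n$ contains $\rho(a,g)\zeta$ for all such $a,\zeta$ and all $g$ with $\deg g<0$. Also $\rho({\bf 1},g)=0$ for $\deg g\le-2$. Hence $R_1=\bigcup_nR^n$.

Let $a\in G_pV\cap V_{>0}$, $b\in G_qV\cap V_{>0}$ and $\zeta\in G_{n-p-q}Z$. Modulo $R^{n-1}$ we have
$$\begin{array}{c}X_1(a)(b_{-1}\otimes1)\zeta\equiv X_1(a_{-1}b)\zeta,\qquad X_0(a)(1\otimes b_{-1})\zeta\equiv X_0(a_{-1}b)\zeta,\\[1mm] X_0(a)(b_{-1}\otimes1)\zeta\equiv X_0(a)X_1(b)\zeta\equiv X_1(b)X_0(a)\zeta.\end{array}\eqno{(5.4)}$$
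For the first line, take $g=(x-c)^{-1}$ in (5.3). In all terms but one, the right-hand operator consists of modes of nonnegative index, so Lemma 10 applies. The second line follows from Lemma 10 and (5.1), since $a_jb\in G_{p+q-1}V$ for $j\ge0$.

We prove $R^n\subseteq R'$ by induction on $n$, starting from $R^0=0$. Consider a spanning vector $X_c(a)(u\otimes w)$ of $R^n$, where $u$ and $w$ are monomials. A leading factor $v_{-l}$ of a monomial equals $b_{-1}$, where $b=L(-1)^{l-1}v/(l-1)!\in G_{\wt v}V$.

If $c=1$, the first congruence absorbs the factors of $u$ into $a$ one at a time. We arrive at a vector $X_1(a')(e\otimes w)\in R'$. If $c=0$ and $u$ has at least one factor, the second line of (5.4) reduces us to the case $c=1$. If $c=0$ and $u\in E$, the second congruence absorbs the factors of $w$, and we arrive at a vector $X_0(a')(e\otimes e')\in R'$. \prend

Suppose now that $U$ and $W$ are free. Then
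$$(V_{>0}\otimes E\otimes W)\oplus(E\otimes V_{>0}\otimes F)\oplus(E\otimes F)\to Z,$$
given on the three summands by $a_{-1}e\otimes w$, $e\otimes a_{-1}e'$ and $e\otimes e'$, is a graded bijection. Replace the first two expressions by $X_1(a)(e\otimes w)$ and $X_0(a)(e\otimes e')$. This changes the map only by terms of smaller total degree, so it remains bijective. By Lemma 11, $Z=R_1\oplus(E\otimes F)$. Together with (1), this proves (2). \prend

\section{Discussion}
We first show that the hypotheses of Corollary 2 are needed. Suppose that $u\in U$ and $w\in W$ have the following property: for every $r\in\C$, some intertwining operator has $y_{r,0}(u\otimes w)\ne0$. Then $U\boxtimes W$ does not exist, because a universal operator would violate the truncation condition.

Let $V$ be the Heisenberg VOA on $\C\alpha\oplus\C\beta$, where $(\alpha,\alpha)=(\beta,\beta)=0$ and $(\alpha,\beta)=1$. Its Fock modules $F_\mu$ are $C_1$-cofinite. The standard intertwining operator from $F_\alpha$ and $F_{t\beta}$ satisfies
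$$\CY(e^\alpha,z)e^{t\beta}=z^t(e^{\alpha+t\beta}+O(z)).\eqno{(6.1)}$$

{\it Finite generation of $W$ is not enough.} Let $W$ be induced from the lowest weight space $\C[\alpha_0]$, with $\beta_0=0$. It is cyclic, and $L(0)$ is diagonalizable on it with eigenvalues in $\N$. It maps onto every $F_{t\beta}$. By (6.1), $F_\alpha\boxtimes W$ does not exist.

{\it The cofiniteness of $U$ is needed.} The vectors $e^\alpha$ and $e^{t\beta}$ are Virasoro highest weight vectors of weight $0$ and central charge $2$. By (6.1), the corresponding Verma module, which has finite length, has no fusion product with itself over the Virasoro VOA.

The grading of $W$ is also needed, even when $W$ is irreducible.

\st{Proposition 12}{The Heisenberg VOA above has an irreducible module $W$ for which $F_\alpha\boxtimes W$ does not exist.}

\pr Write $V=\C[y,\xi]\otimes V^\flat$, where $y=-\beta_{-1}$, $\xi=\alpha_{-1}$, and $V^\flat$ is generated by the remaining creation operators. The modes $\alpha_{\pm1},\beta_{\pm1}$ generate the Weyl algebra $\CD$ in $y$ and $\xi$. For any $\CD$-module $X$, the space $X\otimes V^\flat$ is a $V$-module with $\alpha_0=\beta_0=0$. It is irreducible if $X$ is simple.

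By \cite{BL}, an element $P\in\CD$ of Bernstein degree $4$ with very general symbol generates a maximal left ideal. The symbol defines a smooth surface in ${\mathbb P}^3$, which cannot be everywhere tangent to the contact distribution. After a linear symplectic change of generators, we may therefore assume that the symbol has no term $y^4$ and has a nonzero term $y^3\xi$ or $y^3\partial_\xi$. After an affine change of $(\xi,\partial_\xi)$, we get $P=y^3\partial_\xi+P'$. Here $P'$ has degree at most $2$ for the grading in which $y,\partial_y,\xi,\partial_\xi$ have degrees $1,-1,0,0$.

Since $\partial_\xi$ is surjective on $\C[\xi]$, for each $t\in\C$ the equation $Pg=0$ has a solution
$$g=\sum_{k\ge0}y^{t-k}g_k(\xi)\ \in\ X_t=y^t\,\C[\xi]((y^{-1})),\qquad g_0=1.$$

Let $\CY$ be the standard intertwining operator from $F_\alpha$ and $V$ into $F_\alpha$. Put $J=\sum_{j\ge1}(-1)^jz^{-1-j}\beta_j$, which is locally nilpotent on $F_\alpha$. For $t\in\N$ and $p\in\C[\xi]\otimes V^\flat$, the commutator formula gives
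$$\CY(u,z)y^tp=z^{-t}\sum_{i\ge0}\binom ti z^i(1+zy)^{t-i}\,\CY(J^iu,z)p.$$
We take this as a definition for all $t\in\C$. After removing the factor $z^{-t}$, each component of the axioms of an intertwining operator becomes a polynomial identity in $t$. It holds for large $t\in\N$, and hence for all $t$.

Since $\alpha_0=0$ on $F_\alpha$, the order of the pole of $\CY(u,z)(h(\xi)\otimes p^\flat)$ is bounded independently of the polynomial $h$. So the formula extends $z$-adically to an intertwining operator from $F_\alpha$ and $X_t\otimes V^\flat$.

Put $W=(\CD/\CD P)\otimes V^\flat$, and pull this operator back along $1\mapsto g$. Then $\CY(e^\alpha,z)(1\otimes{\bf 1})=z^{-t}(e^\alpha+O(z))$. As $t$ is arbitrary, $F_\alpha\boxtimes W$ does not exist. \prend

We next illustrate Theorem 3(2). Let $V$ be the universal Virasoro VOA of any central charge. Let $U$ be the quotient of a Verma module by the submodule generated by a singular vector of degree $n\ge1$. This vector contains $L(-1)^n$ with nonzero coefficient \cite{FF}. So $U/C_1(U)$ is spanned by the images of the highest weight vector under $L(-1)^j$, $j<n$. The graded dimension of $U$ is that of $V$ multiplied by $1+q+\dots+q^{n-1}$. By Lemma 10, $U$ is free and $d_1(U)=n$. If $W$ is another such module, with singular vector of degree $n'$, then $d_1(U\boxtimes W)=nn'$.

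One free factor does not suffice. Let $V$ be the universal affine VOA of ${\mathfrak{sl}}_2$ at level $1$ and $U$ its simple quotient. Let $W$ be the Weyl module, which is free, with irreducible lowest weight space $M$ of dimension $3$. By \cite{FZ}, $A(U)$ is the enveloping algebra of ${\mathfrak{sl}}_2$ modulo the square of a root vector, so $A(U)\otimes_{A(V)}M=0$. Lemma 8 gives $U\boxtimes W=0$, whereas $d_1(U)d_1(W)=3$.

Two questions remain open here. We do not know whether amenability can be omitted from the Main Theorem when $V$ has exponential growth. We also have not shown that the fusion product of two free modules is again free.

\end{document}
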